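\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gr}{\mathrm{Grass}}
\newcommand{\Sg}{\mathfrak{S}}

\begin{document}
\title[The moduli space of L\"uroth quartics]{An elementary proof of the
rationality of the moduli space of L\"uroth quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show by linear algebra and a dimension count that the moduli spaces of
L\"uroth and of Clebsch quartics are birational to an explicit quadric over
$\CC(\tau)$ with a rational point, and so are rational. We also give a
computer-free proof of rationality for Bateman seven-tuples.
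\end{abstract}

\maketitle

\section{Introduction}

A plane quartic through the ten vertices of a complete pentagon is called a
L\"uroth quartic. B\"ohning and Graf von Bothmer \cite{BvB} proved that the
moduli space of these curves is rational, together with that of Clebsch
quartics. Their proof is a reduction to two quoted theorems. The first is the
generic injectivity of the Scorza map on Clebsch quartics, which contains the
fact that the pentagons of a general L\"uroth quartic all touch the same conic.
This fact follows from Morley's computation of the degree $54$ of the L\"uroth
hypersurface \cite{Mor}, \cite{O-S}; it was also proved by Le Potier and
Tikhomirov \cite{LP-T} with moduli of sheaves, and by Ottaviani \cite{Ott} with
a computer. Toma \cite{Tom} proved its analogue in degrees at least $5$, by a
method which does not cover quartics. The second quoted theorem is the
rationality of the moduli space of binary octics, due to Bogomolov and Katsylo
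\cite{Bog}, \cite{Kat}.

The proof below quotes neither. The conic is unique because a second one would
put the plane inside a quadric of $\PP^4$, and quadrics contain too few planes.
Fixing the conic, as in \cite{BvB}, we are left with a pencil of binary
quintics. Such a pencil lies in the span of four fifth powers, and its
Pl\"ucker relation gives a quadric with a visible rational point. The
description of L\"uroth quartics by pencils goes back to Darboux (see
\cite{Tom}), the four fifth powers come from Sylvester's apolarity, and
reducing $\PGL_2$ to a finite group by a covariant is a device familiar from
the work of Bogomolov and Katsylo. At the end, and independently, we treat the
second result of \cite{BvB}, on Bateman seven-tuples. There we follow the route
of that paper and only remove its machine computations.

\section{L\"uroth quartics, pencils of quintics and Bateman points}

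We work over $\CC$. Quotients are taken birationally, so that a dominant
rational map whose general fibres are orbits is a quotient map. We write $V(n)$
for the binary forms of degree $n$, or the polynomials of degree $\le n$ in one
variable.

\begin{definition}
A \emph{pentagon} is a set of five lines in $\PP^2$, no three concurrent. A
quartic is a \emph{L\"uroth quartic} if it contains the ten vertices of a
pentagon, and a \emph{Clebsch quartic} if its equation is a sum of five fourth
powers of linear forms. Let $\mathfrak P_L,\mathfrak P_C\subset\PP^{14}$ be the
closures of these loci, and $\mathfrak M_L,\mathfrak M_C$ their quotients by
$\PGL_3$.
\end{definition}

Let $K\simeq\PP^1$ be a smooth conic. In suitable coordinates its tangents at
$s$ and $t$ meet at $(1:s+t:st)$. Plane quartics then become symmetric
polynomials of degree $\le4$ in each of $s,t$, and the tangent at $a$ has
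equation $l_a=(s-a)(t-a)$. To a pencil $\Lambda=\langle p,q\rangle\subset V(5)$
on $K$ we attach the quartic
\[
F=\frac{p(s)q(t)-p(t)q(s)}{s-t}.
\]
For fixed $K$ this is the Pl\"ucker embedding of $\Gr(2,V(5))$, so $K$ and $F$
determine $\Lambda$. Let $X$ be the variety of pairs $(K,\Lambda)$ such that
$\Lambda$ has no base point and each of its members has at least four distinct
roots. A general pencil qualifies, since quintics with fewer roots have
codimension $2$. So $X$ is irreducible of dimension $5+8=13$.

Let $(K,\Lambda)\in X$, take any member $p$, and choose the coordinate so that
its roots are finite. Expanding $q/p$ in partial fractions gives, according as
$p$ has five or four distinct roots,
\begin{equation}\label{eForms}
F=l_0l_1l_2l_3l_4\sum_{i=0}^4\frac{\lambda_i}{l_i}
\qquad\text{or}\qquad
F=l_0^2l_1l_2l_3\Bigl(\frac{k}{l_0^2}+\sum_{i=1}^3\frac{\lambda_i}{l_i}\Bigr).
\end{equation}
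Here the $l_i$ are the tangents at the roots, and all $\lambda_i\ne0$. If $a$ is
the double root, then $k=c(s+t-2a)+c'l_0$ with $c\neq0$, so the line $k$ meets
$l_0$ exactly at its point of contact with $K$. In both cases the linear forms
in \eqref{eForms} determine $K$.

The first formula shows that $F$ is a L\"uroth quartic. Conversely, any pentagon
$l_0,\dots,l_4$ is tangent to a smooth conic. A quartic through its vertices
agrees on each $l_i$ with a multiple of $\prod_{j\ne i}l_j$, and therefore
equals the sum of these five multiples. All such sums are obtained by varying
$q$. Thus $(K,\Lambda)\mapsto F$ is a dominant $\PGL_3$-equivariant map
$X\to\mathfrak P_L$.

\begin{proposition}\label{pLuroth}
The map $X\to\mathfrak P_L$ is birational.
\end{proposition}

\begin{proof}
Let $W$ be the set of triples $(K,K',F)$ with $K\ne K'$ such that $F$ comes
from points $(K,\Lambda)$ and $(K',\Lambda')$ of $X$. As $\dim X=13$, it is
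enough to prove $\dim W\le12$. We use that a smooth quadric in $\PP^4$ contains
no plane, that the planes in a quadric of rank $3$ or $4$ form a family of
dimension $1$, and that for rank $1$ or $2$ they form a family of dimension $3$.

Given a point of $W$, choose a common tangent $z=0$ of $K$ and $K'$. Apply
\eqref{eForms} to the member of $\Lambda$ through its point of contact with
$K$. After rescaling, we get one of
\begin{align*}
F&=m_1m_2m_3m_4\Bigl(1+z\sum\lambda_i/m_i\Bigr),\tag{a}\\
F&=m_1m_2m_3\Bigl(k+z^2\sum\lambda_i/m_i\Bigr),\tag{b}\\
F&=m^2m_1m_2\Bigl(1+zk/m^2+z\sum\lambda_i/m_i\Bigr).\tag{c}
\end{align*}
The pencil $\Lambda'$ gives a second such expression, written with primes. The
line $z=0$ meets $F$ in four distinct points for (a) and (b), and in three for
(c). So there are two cases.

\smallskip
\emph{Case 1: four points.} Let $y_1,\dots,y_4$ be the tangents to $F$ at these
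points. Up to scaling and numbering they are $m_i+\lambda_iz$ in (a), and
$m_1,m_2,m_3,k$ in (b). Substituting, we find $F=y_1y_2y_3y_4-z^2S$, where $S$
(the classical satellite conic) is respectively
\begin{align*}
S&=\sum\lambda_1\lambda_2\,y_3y_4-2z\sum\lambda_1\lambda_2\lambda_3\,y_4
   +3\lambda_1\lambda_2\lambda_3\lambda_4\,z^2,\\
S&=-(\lambda_1y_2y_3+\lambda_2y_1y_3+\lambda_3y_1y_2).
\end{align*}
The two sums are symmetric, with six and four terms. With the same $y_i$ we get
$S'$ from $\Lambda'$. Read $S$ and $S'$ as quadratic forms in five
\emph{independent} variables, and consider the linear embedding
\[
\iota=(y_1:y_2:y_3:y_4:z)\colon\PP^2\to\PP^4 .
\]
The form $S$ determines its type and the $\lambda_i$, so $(S,\iota)$ determines
$F$ and $K$. Hence $Q=S-S'$ is not zero, and it vanishes on the plane
$\Pi=\iota(\PP^2)$. We claim that the triples $(S,S',\Pi)$ depend on at most
$8$ parameters.

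The pairs $(S,S')$ with $Q$ singular depend on at most $7$. This is clear if
one of them has type (b). If both have type (a), then $\det Q$ is a nonzero
polynomial in $(\lambda,\lambda')$, because $\lambda=(1,1,1,1)$, $\lambda'=0$
gives the nondegenerate form $\sum_{i<j}y_iy_j-2z\sum y_i+3z^2$. So ranks $3$
and $4$ contribute at most $7+1$ parameters.

Otherwise $Q=AB$ with $A,B$ linear and $A$ vanishing on $\Pi$. Since $z$ and
any two $y_i$ are independent on $\Pi$, the form $A$ involves at least three
variables $y_h,y_i,y_j$. Their squares do not occur in $Q$, so $B$ involves
none of them. Hence $S$ and $S'$ have the same coefficients at $y_hy_i$,
$y_hy_j$ and $y_iy_j$. If one of $S,S'$ has type (a), this leaves at most one
parameter for the other. If both have type (b), it fixes at least one of the
three coefficients of $S'$. So $(S,S')$ depends on at most $5$ parameters and
$\Pi$ on $3$ more. This proves the claim.

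Given $\Pi$, there are $8$ parameters for $\iota$. The triple $(S,S',\iota)$
determines the point of $W$, and by rescaling the $y_i$ each point arises from
a four-dimensional family of triples. So this part of $W$ has dimension at most
$8+8-4=12$.

\smallskip
\emph{Case 2: three points.} Both expressions have type (c). The tangents to
$F$ at the two simple intersection points are $y_i=m_i+\lambda_iz$, and
\[
F=(m^2+zk)y_1y_2-z^2S,\qquad
S=\lambda_1\lambda_2m^2+k(\lambda_1y_2+\lambda_2y_1-\lambda_1\lambda_2z).
\]
Scale and number the primed forms so that $y_i'=y_i$ and $m'=m+az$. Comparing
modulo $z^2$ gives $m'^2+zk'=m^2+zk+bz^2$ for a constant $b$, that is,
$k'=k-2am+(b-a^2)z$. So the plane $\Pi$ embedded by $\iota=(m:k:y_1:y_2:z)$
lies in the quadric $Q=S-S'+by_1y_2$, which depends on the six parameters
$\lambda_i,\lambda_i',a,b$. With $\alpha_i=\lambda_i-\lambda_i'$ and
$\gamma=\lambda_1\lambda_2-\lambda_1'\lambda_2'$ we have
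\[
Q|_{z=0}=\gamma m^2+k(\alpha_1y_2+\alpha_2y_1)
         +2am(\lambda_1'y_2+\lambda_2'y_1)+by_1y_2 .
\]
Here $Q\neq0$, since otherwise $\alpha_1=\alpha_2=a=b=0$ and $K=K'$.

Suppose that $Q$ has rank $\le2$ and $(\alpha_1,\alpha_2)\ne(0,0)$. Then
$Q|_{z=0}$ is reducible and linear in $k$, so it is divisible by
$\alpha_1y_2+\alpha_2y_1$. Setting $y_1=y_2=0$ gives $\gamma=0$, which forces
both $\alpha_i$ to be nonzero. Setting $m=k=0$ then gives $b=0$. Thus rank
$\le2$ implies $\alpha_1=\alpha_2=0$ or $\gamma=b=0$, leaving four parameters.
The parameters and $\Pi$ together therefore vary in dimension at most
$\max(6+1,4+3)=7$. As before, the parameters and $\iota$ determine the point of
$W$, and we may now rescale $m,y_1,y_2$. So this part of $W$ has dimension at
most $7+8-3=12$.
\end{proof}

\begin{lemma}\label{lClebsch}
There is a $\PGL_3$-equivariant birational map $X\to\mathfrak P_C$.
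\end{lemma}

\begin{proof}
The fourth powers $l_a^4$ of the tangents to $K$ trace a rational normal curve
of degree $8$. Identify their span $U_K$ with $V(8)^\vee$ by sending $l_a^4$ to
evaluation at $a$. For coprime $p,q$, the hyperplane
$pV(3)\oplus qV(3)\subset V(8)$ defines a point $[C]\in\PP(U_K)$. Choose $p$
with simple roots. As $C$ kills $pV(3)$, it is a combination of the evaluations
at these five roots, hence a Clebsch quartic.

The kernel of $V(5)\to V(3)^\vee$, $h\mapsto C(h\,\cdot\,)$, contains
$\Lambda$. It equals $\Lambda$ for $\Lambda=\langle1,s^5\rangle$, where $C$ is
the coefficient of $s^4$, and therefore for general $\Lambda$. So
$\Lambda\mapsto[C]$ is a birational map between the eightfolds $\Gr(2,V(5))$
and $\PP(U_K)$.

Finally, a general Clebsch quartic $\sum l_i^4$ lies in $U_K$ exactly when $K$
is the conic tangent to the five $l_i$. Indeed, the equation $K^*$ of the dual
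conic, acting as a differential operator, kills $U_K$. This gives
$\sum K^*(l_i)\,l_i^2=0$, and the $l_i^2$ are linearly independent.
\end{proof}

\begin{theorem}\label{tMain}
The spaces $\mathfrak M_L$ and $\mathfrak M_C$ are rational.
\end{theorem}

\begin{proof}
The group $\PGL_3$ is transitive on smooth conics, with stabilizer $\PGL_2$. By
Proposition \ref{pLuroth} and Lemma \ref{lClebsch}, both spaces are therefore
birational to $\Gr(2,V(5))/\PGL_2$.

Let $v_1,\dots,v_4$ be pairwise independent binary linear forms. The span of
the $v_i^5$ is the kernel on $V(5)$ of the operator
$\partial_1\partial_2\partial_3\partial_4$, where $\partial_i$ is the
directional derivative killing $v_i$. Killing a given pencil imposes four linear
conditions on the five coefficients of an operator of order four. For
$\langle x^3y^2,\,x^5+5xy^4\rangle$ the only solution up to scale is
$\partial_x^4-\partial_y^4$, which has distinct factors. Hence a general pencil
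$\langle p,q\rangle$ lies in $\langle v_1^5,\dots,v_4^5\rangle$ for a unique
unordered set of four points $[v_i]$. Order them, put $[ij]=\det(v_i,v_j)$, and
write
\begin{gather*}
p\wedge q=\sum_{i<j}w_{ij}\,\frac{v_i^5\wedge v_j^5}{[ij]^5},\qquad
w_{ji}=w_{ij},\\
A_1=[12][34],\qquad A_2=[13][42],\qquad A_3=[14][23].
\end{gather*}
Then $A_1+A_2+A_3=0$, and the point $A\in\PP^1$ is the cross-ratio of the
$[v_i]$. The point $w\in\PP^5$ is $\PGL_2$-invariant and independent of the
scaling of the $v_i$. Since $A$ determines the $[v_i]$ up to $\PGL_2$, and $w$
then determines the pencil, $(A,w)$ classifies the orbits of pencils with
ordered $[v_i]$. The only constraint is the Pl\"ucker relation
\begin{equation}\label{ePlucker}
\frac{w_{12}w_{34}}{A_1^5}+\frac{w_{13}w_{24}}{A_2^5}
+\frac{w_{14}w_{23}}{A_3^5}=0 .
\end{equation}
It remains to divide this hypersurface of $\PP^1\times\PP^5$ by the group
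$\Sg_4$ which reorders the $v_i$.

Put $x_1=w_{12}+w_{34}$ and $y_1=w_{12}-w_{34}$. Define $x_2,y_2$ in the same
way from $w_{13},w_{24}$, and $x_3,y_3$ from $w_{14},w_{23}$. The Klein
four-group fixes $A$ and the $x_i$, and changes the signs of an even number of
the $y_i$. So we divide by it when we replace the $y_i$ by
\[
u_1=y_2y_3/y_1,\qquad u_2=y_1y_3/y_2,\qquad u_3=y_1y_2/y_3;
\]
indeed these are invariant, of degree one, and determine $y_1^2=u_2u_3$,
$y_2^2=u_1u_3$, $y_3^2=u_1u_2$ and $y_1y_2y_3=u_1u_2u_3$. Normalize $A$ by
setting $a_i=A_i(A_1^{-1}+A_2^{-1}+A_3^{-1})$. Then \eqref{ePlucker} becomes
\begin{equation}\label{eQuadric}
\frac{x_1^2-u_2u_3}{a_1^5}+\frac{x_2^2-u_1u_3}{a_2^5}
+\frac{x_3^2-u_1u_2}{a_3^5}=0 .
\end{equation}
The remaining group $\Sg_3$, which reorders $v_2,v_3,v_4$, permutes the indices
of $a$, $x$ and $u$ simultaneously. Since $\sum a_i=0$ and $\sum a_i^{-1}=1$,
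the $a_i$ are the roots of $T^3+\tau T-\tau$ with $\tau=a_1a_2a_3$, and
$\CC(\PP^1)^{\Sg_3}=\CC(\tau)$. Define new linear coordinates by
\[
x_i=\xi_0+\xi_1a_i+\xi_2a_i^2,\qquad u_i=\eta_0+\eta_1a_i+\eta_2a_i^2 .
\]
The $\xi_j,\eta_j$ are $\Sg_3$-invariant. In terms of them, \eqref{eQuadric} is
a nondegenerate quadratic form whose coefficients are symmetric in the $a_i$,
and so lie in $\CC(\tau)$. Our field of invariants is thus the function field
of a smooth quadric in $\PP^5$ over $\CC(\tau)$. Because $\sum a_i=0$, this
quadric has the $\CC(\tau)$-point
\[
x_i=a_i^3=\tau-\tau a_i,\qquad u_i=0 .
\]
Projection from this point shows that the field is purely transcendental over
$\CC(\tau)$, hence over $\CC$.
\end{proof}

The rest of the paper concerns the companion result of \cite{BvB}.

\begin{definition}
A \emph{Bateman seven-tuple} is a set of seven points of $\PP^2=\PP(V)$ defined
by the linear dependence of the gradients of a quadratic form $Q$ and a cubic
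form $C$. Their moduli space is denoted by $\mathfrak M_B$.
\end{definition}

Let $\mathcal T$ be the tangent bundle of $\PP^2$. A section of $\mathcal T(1)$
is a quadratic map $v\colon V\to V$, taken modulo the maps $x\mapsto\ell(x)x$
with $\ell$ linear. It vanishes where $v(x)$ is proportional to $x$. If its
zero scheme $Z$ is finite, then $Z$ has length $c_2(\mathcal T(1))=7$ and
determines the section up to scale. The latter follows from the Koszul sequence
\[
0\to\mathcal T(-4)\to\mathcal End\,\mathcal T\to
\mathcal I_Z\otimes\mathcal T(1)\to0,
\]
since $\mathcal T$ is simple and $H^1(\mathcal T(-4))=0$. General Bateman
seven-tuples thus correspond to the sections $v=\nabla C$, the gradient being
taken with respect to a nondegenerate $Q$. (The zeros are distinct for
$Q=\sum x_i^2$, $C=\sum x_i^3$.) Let $v(x,y)$ be the polarization of $v$.
Morley's form (\cite{Mor}, \cite{O-S}) is
\[
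M_v(x,y)=\det(x,y,v(x,y))\in\Lambda^2(S^2V^\vee).
\]

\begin{lemma}\label{lBateman}
The map $v\mapsto M_v$ is an isomorphism
$H^0(\mathcal T(1))\to\Lambda^2(S^2V^\vee)$. It takes the gradients onto a dense
subset of the tensors of rank $\le4$.
\end{lemma}

\begin{proof}
Clearly $M_v=0$ if $v(x)=\ell(x)x$. Conversely, if $M_v=0$, differentiating in
$y$ at $y=x$ gives $x\wedge v(x)=0$, so the section is zero. Both spaces have
dimension $15$, which proves the first assertion.

Let $e_1,e_2,e_3$ be orthonormal for $Q$, and let $N_Q\subset S^2V^\vee$ be the
hyperplane of forms $g$ with $\sum g(e_i)=0$. If $v=\nabla C$, then
$v(x,y)=H_yx$ with $H_y$ a symmetric matrix, so
$\sum_iM_v(e_i,y)=\sum_i\det(e_i,y,H_ye_i)=0$. Hence $M_v\in\Lambda^2N_Q$. The
map $C\mapsto M_v$ is injective, because a cubic with radial gradient is
$\mathrm{SO}_3$-invariant and therefore zero. Its image is all of
$\Lambda^2N_Q$, as both dimensions are $10$. Finally, a general hyperplane $N$
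has the form $N_Q$, and the tensors of rank $\le4$ are the union of the
$\Lambda^2N$.
\end{proof}

\begin{theorem}
The space $\mathfrak M_B$ is rational.
\end{theorem}

\begin{proof}
A tensor of rank $4$ lies in $\Lambda^2U$ for a unique four-dimensional
$U\subset S^2V^\vee$. A general $U$ equals $\langle l_1^2,\dots,l_4^2\rangle$,
where the $l_i$ are the base points of the pencil of dual conics $U^\perp$,
scaled so that $\sum l_i=0$. These $U$ form one $\PGL_3$-orbit, with stabilizer
$\Sg_4$ permuting the $l_i$. By Lemma \ref{lBateman}, $\mathfrak M_B$ is
birational to $\PP(\Lambda^2U)/\Sg_4$.

Now $\Lambda^2U=R\oplus(R\otimes\mathrm{sgn})$, with $R$ the standard
three-dimensional representation. Choose coordinates $y_1,y_2,y_3$ on $R$ on
which $\Sg_4$ acts by permutations and even sign changes, and corresponding
coordinates $y_i'$ on $R\otimes\mathrm{sgn}$. With
$r_i=y_i^2/(y_1^2+y_2^2+y_3^2)$, the functions
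\[
t_n=(r_1-r_2)(r_2-r_3)(r_3-r_1)\sum_ir_i^n\,y_i'/y_i\qquad(n=0,1,2)
\]
are invariant and generate $\CC(\PP(\Lambda^2U))$ over $\CC(\PP(R))$. So
$\mathfrak M_B$ is birational to $\CC^3\times\PP(R)/\Sg_4$, and
$\PP(R)/\Sg_4$ is the weighted projective plane $\PP(2,3,4)$.
\end{proof}

\end{document}
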